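\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Higgs vacuum stability versus naturalness in\\[4pt]
classically conformal U(1)$'$ extended Standard Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study classically conformal U(1)$'$ extensions of the Standard Model (SM) in which the $Z'$ boson removes the instability of the Higgs potential. Numerical scans of the minimal model found that a tuning no worse than 10\% allows $m_{Z'}$ up to 6--7 TeV. They required stability up to the Planck mass, but evaluated the Higgs mass correction at the U(1)$'$ breaking scale only. We sum this correction up to the Planck mass and show analytically that it bounds the increase of the Higgs quartic coupling. The inequality is derived at one loop in the new couplings. It holds for every anomaly-free charge assignment, any kinetic mixing and any set of singlet fermions, including the case where the Higgs doublet is neutral at the breaking scale. For $m_t=172.4$ GeV, stability and 10\% naturalness require $m_{Z'}<2.7$ TeV. For the minimal model with the inputs of the earlier scans we find $m_{Z'}<2.3$ TeV. This lies below the published LHC limit of 3.5 TeV and closes the natural window. The bound weakens for a lighter top quark and is lost for $m_t\lesssim171.7$ GeV.
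\end{abstract}

\section{Introduction}

One approach to the gauge hierarchy problem is to forbid all mass parameters by classical conformal invariance \cite{Bardeen} and to generate the electroweak scale through the Coleman-Weinberg mechanism \cite{CW}. A simple realization gauges B$-$L \cite{IOO1,IOO2}. The VEV of a singlet scalar then gives masses to a $Z'$ boson and to the right-handed neutrinos, and a small portal coupling passes the symmetry breaking on to the Higgs doublet.

Oda, Okada and Takahashi \cite{OOT} generalized this model to a mixture of B$-$L and hypercharge. They found that the $Z'$ boson can keep the Higgs quartic coupling positive up to the Planck mass, whereas in the SM it turns negative \cite{Buttazzo,Hiller}. Requiring a tuning no worse than 10\%, they obtained $m_{Z'}\lesssim6$ TeV. A two-loop scan including early LHC Run-2 data \cite{DOOT} left the window
\begin{equation}
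3.5~{\rm TeV}\lesssim m_{Z'}\lesssim7~{\rm TeV}.
\label{window}
\end{equation}
Related analyses are given in \cite{DOP,OOT2,Coriano}.

The upper end of this window comes from the Higgs mass correction at the U(1)$'$ breaking scale. However, the renormalization group equations (RGEs) that raise the quartic coupling also feed the Higgs mass at every higher scale. In a model that is meant to hold up to the Planck mass, these contributions should be summed, as is done in \cite{IOO2,FPS,CC}.

One cannot obtain a general bound just by multiplying the old estimate by a large logarithm. The one-loop correction is proportional to the square of the U(1)$'$ charge of the Higgs doublet, and this charge runs and can pass through zero. Moreover, a $Z'$ boson can stabilize the vacuum without coupling to the Higgs doublet, by lowering the top Yukawa coupling. This was pointed out by Di Chiara, Keus and Lebedev \cite{DKL}, who also observed numerically that a multi-TeV $Z'$ boson needs some direct Higgs coupling.

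In this work we control both effects analytically. The main step is a bound on the $Z'$ coupling to the top quark in terms of the Higgs mass correction, which follows from anomaly cancellation and the absence of a Landau pole. It leads to an upper limit on the increase of the Higgs quartic coupling, and hence to $m_{Z'}<2.7$ TeV. No parameter scan is needed, and the result covers all U(1)$'$ models whose new matter consists of singlet fermions and one singlet scalar.

\section{Classically conformal U(1)$'$ extended SM}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|ccc|c}
 & SU(3)$_c$ & SU(2)$_L$ & U(1)$_Y$ & U(1)$'$\\ \hline
$q_L^i$ & {\bf 3} & {\bf 2} & $+1/6$ & $x_q=(x_H+z)/3$\\
$u_R^i$ & {\bf 3} & {\bf 1} & $+2/3$ & $x_u=(4x_H+z)/3$\\
$d_R^i$ & {\bf 3} & {\bf 1} & $-1/3$ & $(-2x_H+z)/3$\\ \hline
$\ell_L^i$ & {\bf 1} & {\bf 2} & $-1/2$ & $-x_H-n_i$\\
$e_R^i$ & {\bf 1} & {\bf 1} & $-1$ & $-2x_H-n_i$\\
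$N_R^a$ & {\bf 1} & {\bf 1} & $0$ & $x_a$\\ \hline
$H$ & {\bf 1} & {\bf 2} & $+1/2$ & $x_H$\\
$\Phi$ & {\bf 1} & {\bf 1} & $0$ & $x_\Phi$
\end{tabular}
\end{center}
\caption{Fields and charges. The minimal model of \cite{OOT} has $z=n_i=1$, three singlet fermions with $x_a=-1$, and $x_\Phi=2$.}
\label{tab:fields}
\end{table}

We add to the SM a U(1)$'$ gauge field, a complex singlet scalar $\Phi$ of charge $x_\Phi\neq0$, and any number of singlet fermions $N_R^a$. The Yukawa couplings of $N_R^a$ to $\Phi$ are arbitrary. Those to the Higgs doublet are neglected, as is appropriate for a TeV-scale seesaw. The scalar potential is
\begin{equation}
\lambda_H(H^\dagger H)^2+\lambda_\Phi(\Phi^\dagger\Phi)^2+\lambda_{mix}(H^\dagger H)(\Phi^\dagger\Phi).
\end{equation}

The allowed charges are well known \cite{charges}. Gauge invariance makes the charge matrix of $q_L$ commute with both $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$. The quark masses are non-degenerate and the CKM matrix connects all generations, so this matrix is a multiple of the identity. The charged fermion masses then fix the right-handed charges as in Table~\ref{tab:fields}. The U(1)$'$ generator is thus $X=2x_HY+X_0$, where $X_0$ acts on SM fermions as $zB-\sum_in_iL_i$. We choose its sign so that $z\geq0$. Cancellation of the $[{\rm SU}(2)_L]^2\,{\rm U}(1)'$ and $[{\rm U}(1)']^3$ anomalies requires
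\begin{equation}
\sum_in_i=3z,\qquad\sum_ax_a^3=-\sum_in_i^3 .
\end{equation}

The one-loop coefficients $b_{\alpha\beta}=\frac23\sum_{\rm Weyl}Q_\alpha Q_\beta+\frac13\sum_{\rm scalar}Q_\alpha Q_\beta$ for the generators $(Y,X_0)$ are
\begin{equation}
b_{YY}=\frac{41}{6},\qquad b_{Y0}=\frac{16}{3}z,\qquad
b_{00}=\frac23\Big(4z^2+3\sum_in_i^2+\sum_ax_a^2\Big)+\frac{x_\Phi^2}{3}.
\label{b}
\end{equation}
The only property of $b_{00}$ that we need is
\begin{equation}
b_{00}\geq10z^2+\frac{x_\Phi^2}{3}.
\label{bmin}
\end{equation}
To see this, write $n_i=z+\epsilon_i$ and $S=\sum_i\epsilon_i^2$, so that $\sum_in_i^2=3z^2+S$. If $S\geq z^2$, the bracket in (\ref{b}) is at least $16z^2$. If $S<z^2$, then $\sum_in_i^3\geq3z^3+3zS-S^{3/2}\geq3z^3$. Therefore $\sum_ax_a^2\geq|\sum_ax_a^3|^{2/3}\geq2z^2$, and the bracket is at least $15z^2$.

\section{Radiative symmetry breaking and the running U(1)$'$ couplings}
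\label{sec:run}

The Coleman-Weinberg mechanism generates $\langle\Phi\rangle=v_\phi/\sqrt2$, and a negative $\lambda_{mix}$ then breaks the electroweak symmetry \cite{IOO1,OOT}. From this we use only the relations
\begin{equation}
m_{Z'}^2=x_\Phi^2g_0^2v_\phi^2,\qquad m_h^2=|\lambda_{mix}|v_\phi^2 .
\label{masses}
\end{equation}
Here $g_0=g'(\mu_0)$ is the U(1)$'$ gauge coupling at the threshold $\mu_0$, above which the new fields are active. We take $\mu_0=m_{Z'}$, although the argument applies to any $\mu_0\geq2$ TeV. Our RG variable is
\begin{equation}
\tau=\frac{1}{8\pi^2}\ln\frac{\mu}{\mu_0},
\end{equation}
and $\tau_P$ is its value at $M_P=2.4\times10^{18}$ GeV. Throughout, we assume that $g'$ has no Landau pole at or below $M_P$.

Kinetic mixing can be absorbed into a running charge $x_H(\tau)$, as reviewed in Appendix~\ref{app:rge}. The hypercharge coupling $g_Y$ then runs as in the SM. We define
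\begin{equation}
r=\frac{g_Y^2(\tau)}{g_Y^2(0)},\qquad \rho=r(\tau_P)\leq1.66,\qquad w=\frac{g'^2(\tau)}{g_0^2}\geq1,
\end{equation}
together with the constants $\sigma=16/41$, $c=zg_0$ and $p=g_0\,(x_H(0)+\sigma z)$. The $Z'$ boson affects the Higgs potential through its coupling $q$ to the Higgs doublet and its vector coupling $V$ to the top quark. By Eq.~(\ref{gaugesol}),
\begin{equation}
q\equiv x_Hg'=\sqrt w\,(pr-\sigma c),\qquad
V\equiv\frac{x_q+x_u}{2}\,g'=\sqrt w\Big(\frac56pr+\frac{c}{123}\Big).
\label{qV}
\end{equation}
We will see in Sec.~\ref{sec:nat} that the correction to the Higgs mass is proportional to
\begin{equation}
J=\int_0^{\tau_P}q^2w\,d\tau=\int_0^{\tau_P}(pr-\sigma c)^2w^2\,d\tau .
\label{J}
\end{equation}

Let us show that $J$ limits $V$. The reason is that a large $V$ needs a large $p$, and $q$ can then be small only if $c$ is also large. Both $p$ and $c$ drive $g'$ toward its Landau pole, where $J$ is strongly enhanced.

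It is convenient to use $\theta=\tau r/(\tau_P\rho)\in[0,1]$. The one-loop form of $r$ gives
\begin{equation}
r=1+(\rho-1)\theta,\qquad d\theta=\frac{r^2d\tau}{\rho\,\tau_P},\qquad\theta\leq\frac{\tau}{\tau_P}.
\label{theta}
\end{equation}
Integrating the RGE for $g'$ in (\ref{gaugesol}) and using (\ref{bmin}), we find
\begin{equation}
\frac1w\leq1-f\theta,\qquad f=P+C+F,
\label{wlow}
\end{equation}
where
\begin{equation}
P=\frac{82}{3}\rho\,\tau_Pp^2,\qquad C=\frac{718}{123}\tau_Pc^2,\qquad F=\frac13\tau_Px_\Phi^2g_0^2 .
\end{equation}
The absence of a Landau pole implies $f<1$.

Let $\langle\cdots\rangle$ denote the average over $\theta$ with weight $(1-f\theta)^{-2}$, whose integral is $1/(1-f)$. Equations (\ref{J})--(\ref{wlow}) give
\begin{equation}
J\geq\frac{\rho\,\tau_P}{1-f}\Big\langle\Big(p-\frac{\sigma c}{r}\Big)^2\Big\rangle
\geq\frac{\rho\,\tau_P}{1-f}\Big(p-\sigma c\Big\langle\frac1r\Big\rangle\Big)^2 .
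\end{equation}
The weight increases with $\theta$ while $1/r$ decreases. Chebyshev's integral inequality therefore gives
\begin{equation}
\Big\langle\frac1r\Big\rangle\leq\int_0^1\frac{d\theta}{r}=\frac{\ln\rho}{\rho-1}\leq\frac{1}{\sqrt\rho}.
\end{equation}
Solving for $|p|$, we obtain
\begin{equation}
\sqrt P\leq\sqrt{\omega C}+\sqrt{\tfrac{82}{3}J(1-f)},\qquad
\omega=\frac{82}{3}\,\frac{123}{718}\,\sigma^2=\frac{256}{359}.
\label{key}
\end{equation}
By the Cauchy-Schwarz inequality, $P\leq(\omega+\frac{82}{3}J)(1-P-F)$. Hence, for any $j\geq J$,
\begin{equation}
P\leq\Pi(j)\,(1-F),\qquad\Pi(j)=\frac{\omega+82j/3}{1+\omega+82j/3}.
\end{equation}
Combining this with $C\leq1-F$ and $\rho\leq1.66$ yields
\begin{equation}
\rho\,\tau_P\Big(\frac56|p|+\frac{c}{123}\Big)^2\leq W(j)\,(1-F),\qquad
W(j)=\bigg(\frac56\sqrt{\frac{3\,\Pi(j)}{82}}+0.0044\bigg)^2 .
\label{V0}
\end{equation}

We next extend this bound to all scales. Put $R=(\rho/r)(\tau_P-\tau)V^2$ and $\xi=w\,(1-\tau/\tau_P)$. There are two ways to bound $R$. First, the derivation above can be restarted at $\tau$. This replaces $\rho$ by $\rho/r$, $\tau_P$ by $\tau_P-\tau$ and $F$ by $\xi F$, and it does not increase $J$. It gives $R\leq W(1-\xi F)$. Second, inserting (\ref{V0}) directly into (\ref{qV}) gives $R\leq r\xi\,W(1-F)$. We use the first bound when $\xi\geq F$. When $\xi<F$ we use the second, with $r\xi\leq2F\leq1+F$. In both cases,
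\begin{equation}
V^2(\tau)\leq\frac{r}{\rho}\,\frac{W(j)\,(1-F^2)}{\tau_P-\tau}.
\label{Vbound}
\end{equation}

Finally, we need a bound on $q^4$. The function $h=pr-\sigma c$ is linear in $\theta$, so $\int_0^1h^2d\theta\geq\frac14\max h^2$. Since $w\geq1$ and $d\tau\geq(\tau_P/\rho)\,d\theta$, it follows that $\max h^2\leq4\rho J/\tau_P$. Thus
\begin{equation}
\int_0^{\tau_P}q^4\,d\tau=\int_0^{\tau_P}h^4w^2\,d\tau\leq\frac{4\rho J^2}{\tau_P}.
\label{q4}
\end{equation}

\section{Solving the SM Higgs vacuum instability}
\label{sec:stab}

We denote the SM running couplings by $\bar\lambda$ and $\bar y$, and use the inputs of \cite{HZ}: $m_t=172.4$ GeV, $m_h=125.10$ GeV and $\alpha_3(m_Z)=0.1179$. At $\mu_s=10^{16}$ GeV, which corresponds to $\tau=\tau_s$, one has $\bar\lambda=-0.0099$ (Appendix~\ref{app:sm}). The stability condition of \cite{OOT} is $\lambda_H>0$ up to $M_P$. It requires in particular
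\begin{equation}
\Delta\lambda(\tau_s)>0.0099,\qquad\Delta\lambda\equiv\lambda_H-\bar\lambda .
\label{need}
\end{equation}
In this section we bound $\Delta\lambda(\tau_s)$ in terms of any number $j$ for which
\begin{equation}
J\leq j,\qquad|\lambda_{mix}(\tau)|\leq6j\,x_\Phi^2g_0^2\quad(0\leq\tau\leq\tau_P).
\label{jdef}
\end{equation}

Define $\eta=1-y_t^2/\bar y^2$. Subtracting the SM RGEs from those of Appendix~\ref{app:rge} gives, with no expansion in the new couplings,
\begin{align}
2\frac{d\eta}{d\tau}&=(1-\eta)\big(9\bar y^2\eta+12V^2+3q^2\big),\label{eta}\\
2\frac{d\Delta\lambda}{d\tau}&=\big(\kappa_0+24\Delta\lambda-12\bar y^2\eta-12q^2\big)\Delta\lambda
+12\bar y^2\eta\Big(\bar y^2-\bar\lambda-\frac{\eta}{2}\bar y^2\Big)\nonumber\\
&\quad+\big(3g_2^2+3g_Y^2-12\bar\lambda\big)q^2+6q^4+\lambda_{mix}^2,\label{dl}
\end{align}
where $\kappa_0=48\bar\lambda+12\bar y^2-9g_2^2-3g_Y^2$. Both $\eta$ and $\Delta\lambda$ vanish at $\tau=0$, and (\ref{eta}) shows that $0\leq\eta<1$. Above 2 TeV the SM satisfies $\bar y^2>2\bar\lambda$ and $g_2^2+g_Y^2>4\bar\lambda$. All source terms in (\ref{dl}) are therefore non-negative, and $\Delta\lambda\geq0$.

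As long as $\Delta\lambda\leq0.011$, the coefficient of $\Delta\lambda$ in (\ref{dl}) is at most $\kappa=\kappa_0+24\times0.011$. We introduce three functions that depend only on the SM couplings:
\begin{align}
E(\tau)&=\exp\Big(\frac12\int_\tau^{\tau_s}\kappa\,d\tau'\Big),\nonumber\\
K(\tau)&=12\int_\tau^{\tau_s}d\tau'\,E\,\bar y^2(\bar y^2-\bar\lambda)\exp\Big(\frac92\int_\tau^{\tau'}\bar y^2\,d\tau''\Big),\label{EK}\\
A(\tau)&=E\,\big(3g_2^2+3g_Y^2-12\bar\lambda\big)+\frac32K .\nonumber
\end{align}
They are chosen so that the terms linear in $\Delta\lambda$ and $\eta$ cancel in the following combination of (\ref{eta}) and (\ref{dl}). Dropping the remaining negative terms, we find
\begin{equation}
2\frac{d}{d\tau}\Big(E\,\Delta\lambda+\frac{K\eta}{2}\Big)\leq Aq^2+6Eq^4+6KV^2+E\lambda_{mix}^2 .
\label{master}
\end{equation}

The functions (\ref{EK}) are evaluated in Appendix~\ref{app:sm}. For $2~{\rm TeV}\leq\mu_0\leq\mu\leq\mu_s$ they satisfy
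\begin{equation}
\begin{gathered}
0.95\leq E\leq1.33,\qquad A\leq1.84,\\
\int_0^{\tau_s}E\,d\tau\leq\tau_P,\qquad\int_0^{\tau_s}\frac{r}{\rho}\,\frac{K\,d\tau}{\tau_P-\tau}\leq0.15 .
\end{gathered}
\label{numbers}
\end{equation}
We integrate (\ref{master}) term by term. The first term is bounded using $w\geq1$, the second using (\ref{q4}), and the third using (\ref{Vbound}). For the last one we write (\ref{jdef}) as $|\lambda_{mix}|\leq18jF/\tau_P$. The result is $E\,\Delta\lambda\leq\Sigma(j)$, with
\begin{equation}
\Sigma(j)=0.92\,j+\frac{27j^2}{\tau_P}+0.45\,W(j)\,(1-F^2)+\frac{162j^2}{\tau_P}F^2 .
\label{Sigma}
\end{equation}
If $\Sigma(j)\leq0.01$, then $\Delta\lambda\leq0.01/0.95<0.011$. Hence $\Delta\lambda$ never reaches the value at which our estimate of its coefficient would fail, and the bound holds all the way to $\tau_s$. Since $E(\tau_s)=1$, we conclude that
\begin{equation}
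\Delta\lambda(\tau_s)\leq\Sigma(j)\qquad\mbox{whenever }\Sigma(j)\leq0.01 .
\label{sumrule}
\end{equation}
Because $0\leq F<1$, the last two terms of (\ref{Sigma}) add up to no more than the larger of $0.45W$ and $162j^2/\tau_P$. The bound is then independent of all charges.

For $\mu_0\leq100$ TeV we have $\tau_P\geq0.39$. At $j=0.0036$ one finds $\Pi=0.4480$, $0.45W=0.00555$ and $162j^2/\tau_P\leq0.00539$, so that
\begin{equation}
\Sigma\leq0.00332+0.00090+0.00556<0.0099 .
\end{equation}
This contradicts (\ref{need}), and $\Sigma$ increases with $j$. Therefore a stable vacuum requires
\begin{equation}
j>0.0036\qquad(2~{\rm TeV}\leq\mu_0\leq100~{\rm TeV}).
\label{jmin}
\end{equation}
For $\mu_0$ up to $10^{11}$ GeV we have $\tau_P\geq0.21$ and $\Sigma(0.0025)<0.0086$, so stability requires $j>0.0025$. For still larger $\mu_0$, the quartic coupling is already negative below the threshold.

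\section{Naturalness bounds}
\label{sec:nat}

By (\ref{masses}), a contribution to $\lambda_{mix}$ is a contribution to the Higgs mass. The $Z'$ loop gives the inhomogeneous term in the RGE (\ref{mix}). Summed from $\mu_0$ to $M_P$, it amounts to
\begin{equation}
\Delta\lambda_{mix}\,v_\phi^2=6v_\phi^2\int_0^{\tau_P}q^2x_\Phi^2g'^2\,d\tau=6J\,m_{Z'}^2 .
\label{dm}
\end{equation}
As in \cite{OOT}, the tuning level $\delta$ is the ratio of $m_h^2$ to the quantity that has to be canceled. We take
\begin{equation}
\delta^{-1}=\frac{v_\phi^2}{m_h^2}\,\max\Big\{\Delta\lambda_{mix},\ \max_{\mu_0\leq\mu\leq M_P}|\lambda_{mix}(\mu)|\Big\}.
\label{delta}
\end{equation}
The second entry is the running Higgs mass parameter itself. It serves only to control the $\lambda_{mix}^2$ term in (\ref{dl}). If that term is neglected, all our bounds hold with the first entry alone.

The estimate used in \cite{OOT} is $\delta^{-1}=11x_H^2g_0^2m_{Z'}^2/(8\pi^2m_h^2)$. This is (\ref{dm}) with frozen couplings and with $\ln(M_P/\mu_0)$ replaced by $11/6$, a number set by the renormalization condition for the Coleman-Weinberg potential. Our criterion is thus stricter than theirs, and we do not claim a stronger bound under that local estimate. We regard (\ref{delta}) as the appropriate criterion here, since it uses the same RGEs over the same range of scales as the stability condition.

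The difference can be large. The benchmark of \cite{OOT} has $x_H=2$, $g_0=0.09$ and $\mu_0=v_\phi=19$ TeV, for which the local estimate gives $\delta^{-1}=3.4$. At this point $P=0.841$, $C=0.019$ and $f=0.865$. Equation (\ref{key}) then implies $J>0.17$, and so $\delta^{-1}>750$.

In general, (\ref{masses}), (\ref{dm}) and (\ref{delta}) show that $j=m_h^2/(6\delta\,m_{Z'}^2)$ satisfies (\ref{jdef}). From (\ref{jmin}) we obtain our main result. {\it Every model of Table~\ref{tab:fields} with a stable Higgs vacuum and no Landau pole up to $M_P$ obeys}
\begin{equation}
\delta^{-1}>1.38\,\Big(\frac{m_{Z'}}{\rm TeV}\Big)^2\qquad(2~{\rm TeV}\leq m_{Z'}\leq100~{\rm TeV}),
\label{main}
\end{equation}
{\it and a heavier $Z'$ boson has $\delta^{-1}>9\times10^3$. A tuning no worse than 10\% therefore requires}
\begin{equation}
m_{Z'}<2.7~{\rm TeV}.
\end{equation}

To compare directly with (\ref{window}), we repeat the last step for the minimal model with the inputs of \cite{DOOT}, $m_t=173.34$ GeV and $m_h=125.09$ GeV. The required shift is now larger than $0.014$. We raise the constant $0.011$ in $\kappa$ to $0.016$ and enlarge $\Sigma$ by 10\% to cover the change in the SM couplings (Appendix~\ref{app:sm}). In the minimal model, $C+F<1$ implies $F<0.19$. At $j=0.005$ this gives $1.1\,\Sigma<0.0137$, and hence
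\begin{equation}
\delta^{-1}>1.9\,\Big(\frac{m_{Z'}}{\rm TeV}\Big)^2,\qquad m_{Z'}<2.3~{\rm TeV}\quad\mbox{for }\delta\geq0.1 .
\end{equation}
For the same model and inputs, \cite{DOOT} found that stability and the LHC data require $m_{Z'}\gtrsim3.5$ TeV. The two conditions are incompatible, so the window (\ref{window}) contains no natural point. The full Run-2 dilepton limits are 4.5--5.1 TeV for the standard benchmark $Z'$ bosons \cite{ATLAS}. We have not recast them for general charges.

The main uncertainty in (\ref{main}) comes from the top quark mass. The required shift changes by about $0.0066$ per GeV \cite{Buttazzo}. At $m_t=172.0$ GeV the limit relaxes to about 3.8 TeV. Our argument gives no limit once the required shift falls below $0.45\,W(0)=0.0052$, that is, for $m_t\lesssim171.7$ GeV. For comparison, the pole mass from cross sections is $172.4\pm0.7$ GeV and the direct determination is $172.57\pm0.29$ GeV, while the SM is stable by itself below about 171.1 GeV \cite{Hiller}.

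The derivation is complete for the RGEs of Appendix~\ref{app:rge}, given the SM numbers (\ref{need}) and (\ref{numbers}). Like \cite{OOT}, it omits threshold corrections and two-loop terms in the new couplings, such as the top-$Z'$ contribution to the Higgs mass \cite{IOO2}. We expect the two-loop terms to shift the mass limits by 10--15\%, but this is an estimate and not a bound. The tree-level threshold from Higgs-singlet mixing is $\lambda_Hv_h^2m_h^2/[v_\phi^2(m_\phi^2-m_h^2)]$, where $v_h=246$ GeV and $m_\phi$ is the singlet mass. With the Coleman-Weinberg relation $v_\phi^2m_\phi^2\simeq3m_{Z'}^4/(8\pi^2)$, it is about $10^{-4}$ or less for $m_{Z'}>2.7$ TeV, unless $m_\phi$ is close to $m_h$.

\section{Conclusions}

In classically conformal U(1)$'$ models, the $Z'$ boson can lift the Higgs quartic coupling either directly or through the top Yukawa coupling. We have shown that both effects are limited by the same integral $J$ that measures the $Z'$ contribution to the Higgs mass. For the direct effect this is straightforward. For the top quark effect it follows from anomaly cancellation and the absence of a Landau pole, through Eq.~(\ref{Vbound}).

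When naturalness and stability are both imposed up to the Planck mass, a 10\% tuning allows only $m_{Z'}<2.7$ TeV for $m_t=172.4$ GeV. This holds for arbitrary kinetic mixing, lepton flavor dependence, singlet fermion content and scalar charge. In the minimal model, the range of 3.5--7 TeV that was previously considered natural is removed. The numerical constant in (\ref{main}) is not optimal, and a sharper treatment could only lower the mass limit at this order.

Apart from a lighter top quark, a natural and stable model with a heavier $Z'$ boson must give up one of our assumptions. It may contain further scalars or fields with SM charges \cite{Hiller,portals}, or it may have a lower cutoff. Alternatively, the cancellation in $\lambda_{mix}$ may be enforced by a symmetry at the Planck scale, as proposed in \cite{custodial}.

\appendix
\section{The U(1)$'$ RGEs at one-loop level}
\label{app:rge}

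We write the Abelian part of the covariant derivative as $\partial_\mu-i(YB_\mu+X_0Z'_\mu)$ and the kinetic term as $-\frac14{\cal K}_{\alpha\beta}F^\alpha_{\mu\nu}F^{\beta\,\mu\nu}$. At one loop, $d{\cal K}_{\alpha\beta}/d\tau=-b_{\alpha\beta}$ \cite{mixing}. A shift of $B_\mu$ diagonalizes the kinetic term and defines
\begin{equation}
g_Y^{-2}={\cal K}_{YY},\qquad2x_H=-\frac{{\cal K}_{Y0}}{{\cal K}_{YY}},\qquad g'^{-2}={\cal K}_{00}-\frac{{\cal K}_{Y0}^2}{{\cal K}_{YY}} .
\end{equation}
This basis coincides with that of \cite{OOT} at the threshold, and differs from it at higher scales by an orthogonal rotation of the gauge fields.

By (\ref{b}), the combination ${\cal K}_{Y0}-2\sigma z\,{\cal K}_{YY}$ does not run. In addition, $dg'^{-2}/d\tau=-(b_{00}+4x_Hb_{Y0}+4x_H^2b_{YY})$. Therefore
\begin{equation}
\begin{gathered}
\frac1r=1-\frac{41}{6}g_Y^2(0)\,\tau,\qquad x_H(\tau)+\sigma z=r\,\big(x_H(0)+\sigma z\big),\\
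\frac{d\,g'^{-2}}{d\tau}=-\Big(b_{00}-\frac{512}{123}z^2\Big)-\frac{82}{3}\big(x_H(\tau)+\sigma z\big)^2 .
\end{gathered}
\label{gaugesol}
\end{equation}
The running of $x_H$ away from zero, and the portal coupling that it induces, were emphasized in \cite{IO}.

The remaining equations we need are \cite{OOT,DKL}
\begin{align}
2\frac{d\ln y_t}{d\tau}&=\frac92y_t^2-8g_3^2-\frac94g_2^2-\frac{17}{12}g_Y^2-6V^2-\frac32q^2,\\
2\frac{d\lambda_H}{d\tau}&=\lambda_H\big(24\lambda_H+12y_t^2-9g_2^2-3g_Y^2\big)-6y_t^4+\frac98g_2^4+\frac34g_2^2g_Y^2+\frac38g_Y^4\nonumber\\
&\quad+\big(3g_2^2+3g_Y^2-12\lambda_H\big)q^2+6q^4+\lambda_{mix}^2,\\
2\frac{d\lambda_{mix}}{d\tau}&=\gamma\,\lambda_{mix}+12\,q^2x_\Phi^2g'^2 .\label{mix}
\end{align}
The function $\gamma$ and the RGE for $\lambda_\Phi$ play no role in the argument. Higher-loop SM terms in the first two equations are evaluated on the SM trajectory, so they cancel in (\ref{eta}) and (\ref{dl}). In (\ref{gaugesol}) we keep only the one-loop running of $g_Y$, which changes $r$ by less than 1\%.

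\section{The SM running couplings}
\label{app:sm}

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{c|cccc|cccccc}
$\mu$/GeV & $\bar y^2$ & $\bar\lambda$ & $g_2^2$ & $g_Y^2$ & $\rho/r$ & $\kappa$ & $E$ & $K$ & $A$ & $10^3I$\\ \hline
$2\times10^3$ & 0.679 & 0.0876 & 0.403 & 0.132 & 1.66 & 8.59 & 1.330 & 0.726 & 1.83 & 12.6\\
$10^4$ & 0.596 & 0.0696 & 0.393 & 0.135 & 1.63 & 6.81 & 1.229 & 0.576 & 1.79 & 10.7\\
$10^5$ & 0.506 & 0.0499 & 0.380 & 0.139 & 1.59 & 4.90 & 1.129 & 0.428 & 1.72 & 8.8\\
$10^6$ & 0.440 & 0.0352 & 0.367 & 0.143 & 1.54 & 3.50 & 1.062 & 0.326 & 1.66 & 7.4\\
$10^8$ & 0.347 & 0.0153 & 0.344 & 0.151 & 1.46 & 1.61 & 0.985 & 0.195 & 1.58 & 5.6\\
$10^{10}$ & 0.285 & 0.0032 & 0.324 & 0.161 & 1.37 & 0.43 & 0.957 & 0.116 & 1.53 & 4.4\\
$10^{12}$ & 0.239 & $-0.0040$ & 0.306 & 0.172 & 1.28 & $-0.33$ & 0.955 & 0.064 & 1.51 & 3.4\\
$10^{14}$ & 0.205 & $-0.0080$ & 0.290 & 0.185 & 1.19 & $-0.83$ & 0.971 & 0.027 & 1.52 & 2.2\\
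$10^{16}$ & 0.177 & $-0.0099$ & 0.275 & 0.200 & 1.10 & $-1.16$ & 1 & 0 & 1.54 & 0
\end{tabular}
\end{center}
\caption{SM couplings and the functions of Eq.~(\ref{EK}). The last column is $I=(r/\rho)\,K/\ln(M_P/\mu)$.}
\label{tab:sm}
\end{table}

The couplings at $10^5$, $10^8$ and $10^{12}$ GeV in Table~\ref{tab:sm} are taken from Tables 2, 5 and 6 of \cite{HZ}. The other rows were obtained by hand from these values and those at $173.1$ GeV, using the two-loop SM beta functions \cite{Buttazzo}. For example, $d\bar\lambda/d\ln\mu$ equals $-1.17$, $-0.61$ and $-0.22$ in units of $10^{-3}$ at $10^{12}$, $10^{14}$ and $10^{16}$ GeV. Starting from $\bar\lambda(10^{12}\,{\rm GeV})=-0.00402$, Simpson's rule gives $\bar\lambda(\mu_s)=-0.0099$.

The functions $E$ and $K$ were evaluated with the trapezoidal rule between successive rows. Their integrands are convex in $\ln\mu$, so this slightly overestimates them. The same rule gives $\int I\,d\ln\mu=0.149$, which is the last integral in (\ref{numbers}) for $\mu_0=2$ TeV. The integral is smaller for larger $\mu_0$. The integral of $E-1$ over the range where $E>1$ is below $0.02$ in the variable $\tau$, while $\tau_P-\tau_s=0.069$. This gives the third inequality in (\ref{numbers}).

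An independent check is provided by the three-loop result of \cite{Buttazzo} at $1.2\times10^{19}$ GeV,
\begin{equation}
\bar\lambda=-0.0143-0.0066\Big(\frac{m_t}{\rm GeV}-173.34\Big)+0.0018\,\frac{\alpha_3(m_Z)-0.1184}{0.0007}+0.0029\Big(\frac{m_h}{\rm GeV}-125.15\Big).
\label{fit}
\end{equation}
For our inputs this is $-0.0095$, in agreement with Table~\ref{tab:sm} since $\bar\lambda$ is almost flat above $10^{16}$ GeV. Together with the matching conditions of \cite{Buttazzo}, Eq.~(\ref{fit}) implies the responses $1.41$ and $-1.11$ to changes in $\bar\lambda(m_t)$ and $\ln\bar y(m_t)$. Evaluating (\ref{EK}) over the same range of scales with $\kappa=\kappa_0$ gives $E=1.38$ and $K=1.05$.

For $m_t=173.34$ GeV, $m_h=125.09$ GeV and $\alpha_3(m_Z)=0.1184$, Eq.~(\ref{fit}) gives $-0.0145$. Relative to Table~\ref{tab:sm}, $\bar y^2$ is then larger by about 1.3\% and $\bar\lambda$ is smaller by up to about $0.005$. With $0.016$ in place of $0.011$ in $\kappa$, the function $E$ changes by less than 1\%, while $K$ and $A$ increase by less than 6\%. The 10\% allowance made in Sec.~\ref{sec:nat} covers these changes.

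\end{document}
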